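\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.2cm]{geometry}
\newcommand{\ep}{\epsilon}
\newcommand{\z}{\bar\zeta}
\newcommand{\f}{\tfrac}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\arraystretch}{1.35}
\allowdisplaybreaks

\title{\textbf{Three-Loop VEV Counterterm from Nielsen Identities}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the additive counterterm $\delta v$ which vacuum expectation values require in the generalized 't~Hooft gauges $R_{\xi,u}$. Nielsen identities give $\delta v=-b(\xi)u$, and the matrix $b$ has been known through two loops. We show that at any order $b$ is the pole part of a one-loop integral over the product of the ghost propagator, the scalar propagator and a BRST vertex at zero source momentum. With this formula we obtain the complete three-loop counterterm of a general renormalizable theory of gauge, scalar and fermion fields, with its full dependence on the gauge parameters. We apply the result to the Standard Model and to the running of $\tan\beta$.
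\end{abstract}

\section{Introduction}

In gauges of the 't~Hooft type the gauge-fixing function contains a fixed vector $u$ in the space of scalar fields. This vector breaks global gauge invariance, so a vacuum expectation value (VEV) is not renormalized in the same way as the corresponding field. The additional counterterm $\delta v$ is needed to make the effective potential finite. It also enters the renormalization group equation of every parameter defined through the minimum of that potential, for example $\tan\beta$.

The origin of $\delta v$ was explained in 2013. Lewandowski \cite{L} renormalized the Nielsen identities \cite{Nielsen,PS} in the $R_{\xi,u}$ gauges and proved that $\delta v=-b(\xi)u$, where $b$ is the counterterm of a two-point function of composite operators. He computed $b$ at one loop. Sperling, St\"ockinger and Voigt \cite{SSV1} reached an equivalent relation with the background fields of \cite{KS}, and then computed the counterterm at two loops in a general theory \cite{SSV2}.

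Other renormalization group functions have since moved ahead. In a general theory the gauge, Yukawa and quartic $\beta$-functions are known to four, three and three loops respectively \cite{BP,DHT,ST}. The effective potential is known to three loops in the Landau gauge \cite{Martin}, and the three-loop running of the Standard Model VEV in that gauge is given in \cite{BPV}. However, $\delta v$ vanishes in the Landau gauge. In generalized 't~Hooft gauges the potential \cite{MP} and $\delta v$ have, as far as we know, remained at two loops.

In this paper we determine $\delta v$ at three loops. The result holds for any compact gauge group, any matter representations and couplings, and any matrix $\xi$ which respects global gauge invariance. Its main part is the anomalous dimension \eqref{g3}--\eqref{Xi}. The calculation rests on an all-order formula which expresses $b$ at $L+1$ loops through three massless propagator-type functions at $L$ loops. The tools are standard: infrared rearrangement \cite{Vlad,CKT}, the factorization of the antighost momentum \cite{Taylor}, and integration by parts \cite{CT}. After the reduction the calculation can be done by hand, and we give all the integrals needed to repeat it.

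Section 2 recalls the relation between $\delta v$ and $b$ and derives the all-order formula. Section 3 states the three-loop counterterm, which is derived and checked in Section 4. Section 5 treats the Standard Model and two Higgs doublets, and Section 6 concludes. The vertex functions and integrals are given in the appendices.

\section{Nielsen Sources and the VEV Counterterm}

Consider gauge fields $A^\alpha_\mu$ with ghosts $\omega^\alpha,\overline\omega_\alpha$, real scalars $\phi^a$ and Weyl fermions $\psi$, all with canonical kinetic terms. The antihermitian generators acting on vectors, scalars and fermions are $e_\alpha$, $T_\alpha$ and $t_\alpha$. They include the renormalized gauge couplings. The other dimensionless interactions are
\begin{equation}
-\frac1{4!}\lambda_{abcd}\phi^a\phi^b\phi^c\phi^d-\frac12\left(\phi^a\,\psi^T\Y^a\psi+\text{h.c.}\right).
\end{equation}
Masses and trilinear couplings are arbitrary. With a constant background $v$, the $R_{\xi,u}$ gauge is specified by the term $-\frac12(\xi^{-1})_{\alpha\beta}f^\alpha f^\beta$, where
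\begin{equation}
f^\alpha=-\partial^\mu A^\alpha_\mu-\xi^{\alpha\beta}u^TT_\beta(\phi+v).
\end{equation}
We take $\xi$ to be invariant. It is then a number on each simple ideal and an arbitrary symmetric matrix on the abelian ideal. We use minimal subtraction in $d=4-2\ep$ dimensions.

Let $K_a$ be the source of the BRST variation of $\phi^a$, and let $q^a$ be the Nielsen source, i.e.\ the extended BRST variation of $u^a$. The terms of the Lagrangian which concern us are
\begin{equation}\label{src}
K_a\,\omega^\alpha[T_\alpha(\phi+v)]^a-q^a\,\overline\omega_\alpha\xi^{\alpha\beta}[T_\beta(\phi+v)]_a+K_a\,b^a{}_c\,q^c .
\end{equation}
We use the following results of \cite[Section 3]{L}; see also \cite{SSV1}. The first vertex in \eqref{src} is renormalized multiplicatively, and the $q\overline\omega\phi$ vertex is not renormalized. For invariant $\xi$, the gauge-invariant part of the action with counterterms depends on $\phi$, $v$ and $u$ only through $\phi+v+\delta v$, with
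\begin{equation}\label{dv}
\delta v=-b(\xi)\,u .
\end{equation}
These statements require a regularization which respects the extended BRST symmetry, as dimensional regularization does for non-chiral fermions. For anomaly-free chiral theories we follow \cite{SSV1,SSV2}: we use an anticommuting $\gamma_5$ and assume that the identities hold. No ambiguous trace occurs in the graphs for $b$ through three loops, because no fermion loop in them has enough independent momenta and indices to support a Levi-Civita tensor.

The matrix $b$ is dimensionless, so we may compute it with $u$, $v$ and all dimensionful couplings set to zero. The Feynman rules then have the symmetry
\begin{equation}\label{Z2}
(\phi,K,q)\to-(\phi,K,q),\qquad\psi\to i\psi .
\end{equation}
From now on momenta are Euclidean and $\mu=1$. We factor $(4\pi)^{-2}$ out of each loop and normalize the measure so that $G(1,1)=1/\ep$, where
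\begin{equation}\label{G}
\int_k\frac{1}{(k^2)^{\alpha}((k-p)^2)^{\beta}}=\frac{G(\alpha,\beta)}{(p^2)^{\alpha+\beta-d/2}},\qquad
G(\alpha,\beta)\propto\frac{\Gamma(\frac d2-\alpha)\Gamma(\frac d2-\beta)\Gamma(\alpha+\beta-\frac d2)}{\Gamma(\alpha)\Gamma(\beta)\Gamma(d-\alpha-\beta)} .
\end{equation}
This is the $G$-scheme of \cite{CKT}. Its counterterms coincide with those of the MS and $\overline{\rm MS}$ schemes.

Let $F_\omega(k)/k^2$ and $F_\phi(k)/k^2$ be the renormalized ghost and scalar propagators. Let $\Gamma_\alpha(k)=T_\alpha+\ldots$ be the renormalized 1PI vertex $K\omega^\alpha\phi$ with zero momentum entering $K$. All three are kept at $\ep\ne0$. At each order their product is a finite sum of powers of $k^2$:
\begin{equation}\label{calJ}
-(4\pi)^{-2}\,\Gamma_\alpha(k)F_\phi(k)\,[F_\omega(k)\xi]^{\alpha\beta}\,T_\beta=\sum_{n\ge0}\mathcal J_n(\ep)\,(k^2)^{-n\ep}.
\end{equation}
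We claim that, to all orders,
\begin{equation}\label{master}
-b=\text{pole part of }\ \sum_{n\ge0}\mathcal J_n(\ep)\,G(1+n\ep,1).
\end{equation}

Exactly two lines leave the $q$ vertex. Hence at zero momentum the 1PI graphs of the $Kq$ function, with all counterterms except $b$, sum to the integral of \eqref{calJ} with weight $1/k^4$. The overall counterterm of a logarithmically divergent graph does not depend on how its infrared region is regulated \cite{Vlad,CKT}. We regulate it by changing the free scalar propagator next to the $q$ vertex from $1/k^2$ to $1/(k-p)^2$, with $p^2=1$. This gives \eqref{master}, provided that the changed line belongs to no divergent proper subgraph and that no infrared divergence remains.

A 1PI subgraph containing the changed line contains the $q$ vertex with both its lines. The sources $q$ and $K$ have dimension 2 each, so a proper subgraph which also contains $K$ has negative degree of divergence. If it does not contain $K$, ghost number conservation requires an external antighost leg. At $u=0$ this leg is attached to a ghost--vector vertex and appears as $\partial_\mu\overline\omega$, of dimension 2. By \eqref{Z2} there is also an external scalar or a pair of fermions. The total dimension is at least 5, so the degree of divergence is again negative.

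As for infrared divergences, the $k$ integral converges at $k=0$ and at $k=p$. The only exceptional momentum in \eqref{calJ} is that of $K$, so we must examine the regions where the lines at the $K$ vertex are soft. There the hard part of $\Gamma_\alpha(k)$ acts as a local operator $\mathcal O$, and the soft integral scales with the power $2+\dim\mathcal O-4$. As above, $\mathcal O$ contains $\partial_\mu\overline\omega$ together with a scalar or a fermion pair. Thus $\dim\mathcal O\ge3$ and these regions converge. This proves \eqref{master}.

\section{Three-Loop Counterterm}

The result depends on three matrices acting on the Lie algebra,
\begin{equation}
[C_A]_{\alpha\beta}=-\frac{\tr(e_\alpha e_\beta)}{(4\pi)^2},\qquad
[S_S]_{\alpha\beta}=-\frac{\tr(T_\alpha T_\beta)}{(4\pi)^2},\qquad
[S_F]_{\alpha\beta}=-\frac{\tr(t_\alpha t_\beta)}{(4\pi)^2}.
\end{equation}
To any invariant matrix $M$ of this kind we associate a Casimir operator acting on the scalars,
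\begin{equation}
C[M]=-(4\pi)^{-2}M^{\alpha\beta}T_\alpha T_\beta,\qquad C\equiv C[1],\qquad C_\xi\equiv C[\xi].
\end{equation}
If $N$ acts on the scalars, $C[MN]$ means $C[M]N$. We also need the usual invariants \cite{MV,LWX}
\begin{gather}
Y_{ab}=\frac{\mathrm{Re}\tr(\Y^a\Y^{b\dagger})}{(4\pi)^2},\qquad
[Y_F]_{ab}=-\frac{\mathrm{Re}\tr(t_\alpha t_\alpha\Y^{a\dagger}\Y^b)}{(4\pi)^4},\qquad
\Lambda_{ab}=\frac{\lambda_{acde}\lambda_{bcde}}{6(4\pi)^4},\nonumber\\
H_{ab}=\frac{\mathrm{Re}\tr(\Y^a\Y^{b\dagger}\Y^c\Y^{c\dagger})}{(4\pi)^4},\qquad
\bar H_{ab}=\frac{\mathrm{Re}\tr(\Y^a\Y^{c\dagger}\Y^b\Y^{c\dagger})}{(4\pi)^4}.
\end{gather}

Write the simple pole of the $L$-loop part of $-b$ as $\hat\gamma^{(L)}/(2L\ep)$. The bare field $Z_\phi^{1/2}(\phi+v-bu)$ does not depend on $\mu$, and the finite part of this condition is
\begin{equation}\label{rge}
\mu\frac{dv}{d\mu}=\gamma v+\hat\gamma u,\qquad\hat\gamma=\sum_L\hat\gamma^{(L)} .
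\end{equation}
Here $\gamma$ is the ordinary anomalous dimension of $\phi$ in the symmetric phase. For $u=\xi'v$, the matrix $\xi'\hat\gamma$ is the one called $\hat\gamma$ in \cite{SSV1,SSV2}. The known terms are
\begin{equation}\label{g12}
\hat\gamma^{(1)}=2C_\xi,\qquad
\hat\gamma^{(2)}=2C_\xi(C+C_\xi-Y)+\f12\,C[\xi(7-\xi)C_A].
\end{equation}
At three loops we find
\begin{equation}\label{g3}
\boxed{\ \hat\gamma^{(3)}=C_\xi\,\Phi+C[\xi\,C_A\,\Xi]\ }
\end{equation}
where, with $\zeta_3=\zeta(3)$,
\begin{align}
\Phi={}&\left(12\zeta_3-\f{59}4\right)C^2+6\,CC_\xi+C_\xi^2\nonumber\\
&+C\Big[\left(\f{297}8-24\zeta_3+(6\zeta_3-\f72)\xi-\f34\xi^2\right)C_A-\f{13}2S_F-\f{23}8S_S\Big]\nonumber\\
&+12(1-\zeta_3)CY-4C_\xi Y+\left(24\zeta_3-\f{51}2\right)Y_F-2Y^2+\f{25}4H+\f52\bar H-\f94\Lambda,\label{Phi}\\[4pt]
\Xi={}&\left(\f1{32}(519+5\xi+10\xi^2)+\f38(1+\xi)^2\zeta_3\right)C_A-\f{21}8S_F-\f{47}{32}S_S\nonumber\\
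&+\left(12\zeta_3-14-\f32\xi\right)C+\left(7-6\zeta_3-\f12\xi\right)C_\xi+\left(\f32-6\zeta_3+\xi\right)Y.\label{Xi}
\end{align}
The double and triple poles of $b$ are given in \eqref{b3}. Together with \eqref{dv}, these formulae determine $\delta v$ at three loops. Mixing of $U(1)$ factors is included through the off-diagonal entries of $\xi$, $S_F$ and $S_S$. This is the first order at which $\delta v$ depends on the quartic couplings.

\section{Explicit Calculation of the Counterterm}

We use the abbreviations
\begin{equation}
a=1-\xi,\quad c=1-2\ep,\quad e=3-2\ep,\quad\eta=e-c\,\xi,\quad\z=6\zeta_3,
\end{equation}
and write $(r_0,r_1,r_2)$ for $r_0/\ep^2+r_1/\ep+r_2+\mathcal O(\ep)$.

Through two loops all graphs give $\Gamma_\alpha=T_\alpha U$, so \eqref{calJ} equals $C[\xi J]$ with $J=F_\omega F_\phi U$. The matrices occurring at one loop commute. We can therefore write the unrenormalized product, as a function of bare parameters, in the form
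\begin{equation}\label{lnJ}
\ln J_B=\frac{j}{\ep}\,(k^2)^{-\ep}+w\,(k^2)^{-2\ep}+\ldots,\qquad
j=j_0+\ep j_1+\ep^2j_2,\qquad w=(w_0,w_1,w_2).
\end{equation}
A bare parameter is $g+\dot g/\ep+\ldots$, where the dot is the one-loop derivative with respect to $\ln\mu^2$. With $\beta_0=\f{11}3C_A-\f23S_F-\f16S_S$, the standard one-loop results \cite{MV,LWX} are
\begin{gather}
\dot C=-C[\beta_0],\qquad\dot C_\xi=-\f12C[\xi(3+\xi)C_A],\qquad\dot Y=Y^2+H+2\bar H-6Y_F,\nonumber\\
\dot C_A=-\beta_0C_A,\qquad(\xi C_A)\dot{}=-\f12\xi(3+\xi)C_A^2 .\label{dots}
\end{gather}
With $\tau=(k^2)^{-\ep}$, the minimally subtracted product is
\begin{equation}\label{JR}
J=1+\frac{j\tau-j_0}{\ep}+\left\{\frac{(j\tau-j_0)^2}{2\ep^2}+w\tau^2+\frac{\dot j\,\tau}{\ep^2}-\frac{w_0+\dot j_0}{\ep^2}-\frac{w_1+\dot j_1}{\ep}\right\}+\ldots,
\end{equation}
and its finiteness requires $w_0=-\dot j_0/2$. From \eqref{G},
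\begin{equation}
G(1+\ep,1)=\frac{1+\ep+3\ep^2+\ldots}{2\ep},\qquad G(1+2\ep,1)=\frac{1+2\ep+8\ep^2+\ldots}{3\ep}.
\end{equation}
Inserting \eqref{JR} in \eqref{master} gives $-b^{(1)}=C_\xi/\ep$ and
\begin{align}
-b^{(2)}&=\frac12\,C\Big[\xi\Big(-\frac{j_0}{\ep^2}+\frac{j_0+j_1}{\ep}\Big)\Big],\label{b2}\\
-b^{(3)}&=\frac16\,C\Big[\xi\Big(\frac{j_0^2-\dot j_0}{\ep^3}-\frac{4w_1+3\dot j_1-\dot j_0+j_0^2+j_0j_1}{\ep^2}+\frac R\ep\Big)\Big],\label{b3}\\
R&=4w_1+2w_2+\dot j_0+3\dot j_1+3\dot j_2-j_0^2+j_0j_1+j_1^2-j_0j_2 .\label{R}
\end{align}
Thus $\hat\gamma^{(3)}=C[\xi R]$, and it remains to find $j$ and $w$. We first take a simple gauge group.

\medskip
Let $p$ be the external momentum, with $p^2=1$, and let $l$ be the momentum of an internal scalar or ghost line. From here on
\begin{equation}
k=p-l,\qquad s=p+l,\qquad x=l^2,\qquad y=k^2,
\end{equation}
and a subscript $T$ denotes the part transverse to $k$. The vector propagator is $\D_{\mu\nu}(k)=\delta_{\mu\nu}/k^2-a\,k_\mu k_\nu/k^4$. Apart from hermitian generators, the cubic vertex is $s_\mu$ on a scalar line and $l_\mu$ on a ghost line. The seagull vertex is $-\delta_{\mu\nu}$ times their anticommutator.

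A vertex function $V_\mu(p,l)$ is closed into a self-energy by the integrals
\begin{equation}\label{Idef}
I_\phi[V]=\int_l\frac{V\D(k)s}{x},\qquad I_\omega[V]=\int_l\frac{V\D(k)p}{x},
\end{equation}
and into a graph for $U$ by
\begin{equation}\label{Ndef}
N_\phi[V]=\int_l\frac{V\D(k)l}{x^2},\qquad N_\omega[V]=\int_l\frac{V\D(k)s}{x^2}.
\end{equation}
The subscript shows which line carries $V$. Each vector exchanged between the ghost and the scalar in a ladder gives the factor $C_A/2$. With $F=(1-\Sigma)^{-1}$, the one-loop terms are
\begin{equation}\label{one}
\Sigma^{(1)}_\phi=\frac{\eta C-Y}{\ep},\qquad\Sigma^{(1)}_\omega=\frac{\eta C_A}{4\ep},\qquad
U^{(1)}=\frac{C_A}2N_\phi[s]=\frac{C_A}{2\ep}\left[\ep e+\xi(1-2\ep+2\ep^2)\right].
\end{equation}
Their sum is $j/\ep$. For a general group this gives
\begin{equation}\label{j}
j_0=3C-C_\xi-Y+\f14(3+\xi)C_A,\quad j_1=2(C_\xi-C)+\f12(2-\xi)C_A,\quad j_2=(\xi-1)C_A .
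\end{equation}

At two loops we need the bubbles $E_0=1/\ep$, $E_x=x^{-\ep}/\ep$ and $E_y=y^{-\ep}/\ep$. The one-loop vacuum polarization multiplies the transverse part of $\D$ by $1+\Pi E_y$, with the well known coefficient (see e.g.\ \cite{DOT96} for the vector and fermion parts)
\begin{equation}
\Pi=C_A\left[\frac{5-3\ep}{e}+\frac{(1-4\ep)a}2+\frac{\ep a^2}4\right]-\frac{2(1-\ep)}eS_F-\frac1{2e}S_S .
\end{equation}
The one-loop corrections to the cubic vertices are $\f12C_AV_\omega$ for the ghost and
\begin{equation}\label{Vphi}
V_\phi=(C-\f12C_A)V_1+\f12C_AV_2-(2C-\f12C_A)V_3+YV_4
\end{equation}
for the scalar. Here $V_1$ and $V_2$ are the triangles with one and two vector lines, $V_3$ is the sum of the two seagull graphs, and $V_4$ is the fermion triangle. They are computed in Appendix A.

Three kinds of graphs vanish through their group factors:
\begin{itemize}
\item a quartic vertex closed on a single vector vertex, since $\lambda_{abcd}[T_\alpha]_{cd}=0$;
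\item a seagull joined to a three-vector vertex by both its vector lines;
\item the crossed ladder in $U$, whose factor is the ladder factor $C_A^2/4$ plus a commutator term $-C_A^2/4$.
\end{itemize}
Tadpole subgraphs are scaleless, and \eqref{Z2} forbids scalar--vector mixing. The remaining two-loop graphs give
\begin{align}
\Sigma_\omega^{(2)}={}&\f14C_A\left\{\f14\eta C_AI_\phi[E_xs]+\Pi I_\phi[E_ys_T]+2C_AI_\omega[V_\omega]\right\},\label{Sw}\\
\Sigma_\phi^{(2)}={}&C\big\{(\eta C-Y)I_\phi[E_xs]+\Pi I_\phi[E_ys_T]+(C-\f12C_A)I_\phi[V_1]+\f12C_AI_\phi[V_2]\nonumber\\
&\quad+(2C-\f12C_A)Q_1+2YI_\phi[V_4]\big\}+\Sigma',\label{Sp}\\
U^{(2)}={}&\f12C_A\left\{jN_\phi[E_xs]+\Pi N_\phi[E_ys_T]+N_\phi[V_\phi]+\f12C_A\left(N_\omega[V_\omega]-Q_2\right)\right\}.\label{U2}
\end{align}
The first term of \eqref{U2} contains the ladder and the self-energy insertions on the ghost and scalar lines. $Q_1$ is the sum of the four self-energy graphs with seagull vertices. $Q_2$ is the graph in which two vectors emitted by the ghost meet at a seagull. $\Sigma'$ contains the quartic sunset and the corrections inside the fermion loop, and is given in \eqref{Sprime}. The other integrals are evaluated in Appendix B and listed in Table~\ref{tab}.

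\begin{table}[t]
\[
\begin{array}{l|ccc}
&\xi^0&\xi^1&\xi^2\\\hline
I_\phi[E_xs]&(\f32,-\f14,\f{17}8)&(-\f12,\f34,-\f38)&0\\
I_\phi[E_ys_T]&(\f32,-\f14,\f{41}8)&0&0\\
I_\phi[V_1]&(0,\f34,\f{13}8+\z)&(3,-\f72,-\f54)&(-1,\f94,-\f{11}8)\\
I_\phi[V_2]&(0,\f{63}8,\f{81}{16}-3\z)&(\f92,-\f{39}4,\f{47}8+\z)&(-\f32,4,-\f{17}4)\\
I_\phi[V_4]&(\f32,-\f74,-\f58)&(-1,\f54,-\f78)&0\\
Q_1&(-\f92,\f{33}8,-\f{87}{16})&(\f32,-\f{11}2,\f{21}4)&(0,\f34,-\f54)\\
16\,I_\omega[V_\omega]&(0,\f{33}2,\f{47}4-5\z)&(12,-23,\f{21}2+2\z)&(-4,\f{25}2,-\f{13}4-\z)\\\hline
N_\phi[E_xs]&(0,3,-2)&(\f12,-\f32,\f72)&0\\
N_\phi[E_ys_T]&(0,3,-2)&0&0\\
N_\phi[V_1]&(0,0,2\z-10)&(0,3,3-\z)&(\f12,-\f32,\f52)\\
N_\phi[V_2]&(0,0,\f32+\f32\z)&(0,\f92,-\f{13}2-\f12\z)&(\f34,-\f{11}4,\f{21}4)\\
N_\phi[V_3]&(0,\f92,-6)&(\f34,-\f{11}4,\f{39}4)&(0,\f12,-\f32)\\
N_\phi[V_4]&(0,3,-\z)&(\f12,-\f32,\f52)&0\\
N_\omega[V_\omega]&(0,0,\f54\z-\f74)&(0,3,-\f52-\f12\z)&(\f12,-2,\f74+\f14\z)\\
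Q_2&(0,0,\f94)&(0,\f34,-\f{11}4)&(0,-\f14,1)
\end{array}
\]
\caption{Coefficients of the powers of $\xi$ in the two-loop integrals.}\label{tab}
\end{table}

We now have $w=w_\omega+w_\phi+w_U$, where $w_{\omega,\phi}=\Sigma^{(2)}+\f12(\Sigma^{(1)})^2$ and $w_U=U^{(2)}-\f12(U^{(1)})^2$. With
\[
\sigma=S_F(-1,\f12,-\f{13}4)+S_S(-\f14,-\f18,-\f{15}{16}),
\]
the three parts are
\begin{align}
w_\omega={}&\f1{32}C_A^2\left\{(44,-27,\f{245}2-5\z)+\xi(-6,25,2\z-\f{63}2)+\xi^2(-2,8,4-\z)\right\}+\f14C_A\sigma,\label{ww}\\[3pt]
w_\phi={}&C\Big[C_A\left\{(\f{11}2,-\f32,\f{257}{16}-2\z)+\xi(-\f34,2,\f12\z-2)+\xi^2(-\f14,\f78,-\f78)\right\}+\sigma\Big]\nonumber\\
&+C^2(0,-\f34,\z-\f38)+CY(0,0,2-\z)+Y_F(-3,-\f52,2\z-\f{43}4)\nonumber\\
&+Y^2(\f12,0,0)+H(\f12,\f34,\f{17}8)+\bar H(1,\f12,\f54)+\Lambda(0,-\f14,-\f58),\label{wp}\\[3pt]
w_U={}&\f14C_A^2\left\{(0,22,\f34\z-\f{37}2)+\xi(\f32,-\f{19}4,\f{67}4)+\xi^2(\f12,-\f74,\f{15}4+\f14\z)\right\}\nonumber\\
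&+C_AS_F(0,-1,1)+C_AS_S(0,-\f14,0)\nonumber\\
&+\f12C_A\left\{(2\z-10+3\xi)C+(2-\z-\xi)(C_\xi+Y)\right\}.\label{wU}
\end{align}
These expressions are already written for a general group. Gauge parameters of different ideals can meet only in the $C^2$ terms of $w_\phi$ and in the $C_AC$ terms of $w_U$. The former are symmetric and affine in the two parameters, so they are fixed by their value at equal parameters. In the latter we have kept the parameter of the exchanged vector, shown explicitly in \eqref{split}, distinct from the one inside the scalar self-energy and vertex subgraphs. The inner parameter produces $C_\xi$.

Substituting \eqref{dots}, \eqref{j} and \eqref{ww}--\eqref{wU} into \eqref{R} gives $R=\Phi+C_A\Xi$, which proves \eqref{g3}. For example, the contributions of $w$, of $\dot j$ and of the terms quadratic in $j$ to the coefficient of $C_A^2/16$ are
\[
\f{545}2+\f{153}2\xi+22\xi^2+(1+\xi)^2\z,\qquad-44-42\xi-14\xi^2,\qquad31-32\xi-3\xi^2 .
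\]
They add up to the first term of \eqref{Xi}.

\medskip
The calculation passes the following checks.
\begin{enumerate}
\item Equations \eqref{b2} and \eqref{j} reproduce the two-loop result \eqref{g12} of \cite{SSV2}.
\item The condition $w_0=-\dot j_0/2$ holds separately for $F_\omega$, $F_\phi$ and $U$.
\item The scalar part of $2(w_1+\dot j_1)$ is
\[
C\left[(\f{35}3-2\xi-\f14\xi^2)C_A-\f53S_F-\f{11}{12}S_S\right]-\f32C^2+\f32H+\bar H-5Y_F-\f12\Lambda .
\]
This is the known two-loop $\gamma$ \cite{MV,LWX}, as quoted in eq.~(12a) of \cite{SSV2}.
\item BRST symmetry requires $U$ to be renormalized like the ghost--vector vertex. Indeed, all matter terms cancel in the $U$ part of $w_1+\dot j_1$. The remainder is $\xi(5+\xi)C_A^2/16$, the known two-loop value for that vertex \cite{DOT}.
\item Equation \eqref{Sw} agrees with eqs.~(6.12) and (6.13) of \cite{DOT} for every $\xi$, including the finite parts. The gauge parameter used there is our $a$, and the expressions have to be multiplied by $c^2$ to match our measure. This tests the finite parts of $V_1+2V_2$ as well, through \eqref{V5}.
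\item The $C^2$ and $CY$ terms of \eqref{wp} do not depend on $\xi$, as the Landau--Khalatnikov--Fradkin transformation \cite{LKF} requires at this order in $\ep$.
\end{enumerate}
We have no published values with which to compare the finite parts of $w_\phi$ and $w_U$ as a whole. The entries of Table~\ref{tab} which contain a vertex correction and enter these two functions were therefore evaluated a second time at $\xi=1$, without the split \eqref{split}. The results agree.

\section{Determination of $\delta v$ in Models with Higgs Doublets}

Consider the Standard Model with gauge couplings $g_Y,g,g_s$, the top Yukawa coupling $g_t$, and the quartic term $\frac{\lambda}{4!}(\phi^T\phi)^2$ for $\phi\in\mathbb R^4$. We suppress the powers of $4\pi$ in the invariants. On the Higgs doublet,
\begin{gather}
C=\f14g_Y^2+\f34g^2,\qquad Y=3g_t^2,\qquad H=\f92g_t^4,\qquad\bar H=0,\qquad\Lambda=\f13\lambda^2,\nonumber\\
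Y_F=g_t^2\left(\f{17}{24}g_Y^2+\f98g^2+4g_s^2\right).
\end{gather}
The values of $C_A$, $S_F$, $S_S$ are $0$, $10g_Y^2$, $g_Y^2$ on $\mathfrak u(1)_Y$ and $2g^2$, $6g^2$, $g^2$ on $\mathfrak{su}(2)_L$. In the 't~Hooft--Feynman gauge $\xi=1$, formula \eqref{g3} becomes
\begin{align}
(4\pi)^6\hat\gamma^{(3)}={}&\f14(g_Y^2+3g^2)\Big\{\left(\f34\zeta_3-\f{1117}{64}\right)g_Y^4+\left(\f92\zeta_3-\f{93}{32}\right)g_Y^2g^2+\left(\f{867}{64}-\f{81}4\zeta_3\right)g^4\nonumber\\
&\quad+g_t^2\left[\left(8\zeta_3-\f{193}{16}\right)g_Y^2-\f{171}{16}g^2+(96\zeta_3-102)g_s^2\right]+\f{81}8g_t^4-\f34\lambda^2\Big\}\nonumber\\
&+\f34g^4\left\{\left(3\zeta_3-\f92\right)g_Y^2+\left(15\zeta_3+\f{301}{16}\right)g^2+(15-36\zeta_3)g_t^2\right\}.
\end{align}
The strong coupling, like $\lambda$, first enters $\delta v$ at this order.

Next take two doublets with a symmetry which makes the matrices of Section 3 diagonal, and set $u=v$ at the scale considered. By \eqref{rge}, the logarithm of $\tan\beta=v_2/v_1$ runs at the rate $\gamma_2-\gamma_1+\hat\gamma_2-\hat\gamma_1$. The pure gauge terms of \eqref{g3} are the same for both doublets and cancel. Let $\{X\}_{21}$ denote the value of $X$ on the second doublet minus its value on the first, and let $\xi_W$ be the $\mathfrak{su}(2)_L$ gauge parameter. Then
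\begin{align}
\hat\gamma^{(3)}_2-\hat\gamma^{(3)}_1={}&C_\xi\Big\{12(1-\zeta_3)CY-4C_\xi Y+\left(24\zeta_3-\f{51}2\right)Y_F-2Y^2+\f{25}4H+\f52\bar H-\f94\Lambda\Big\}_{21}\nonumber\\
&+\frac{3g^4}{2(4\pi)^4}\,\xi_W\left(\f32-6\zeta_3+\xi_W\right)\{Y\}_{21}.
\end{align}
At two loops the corresponding difference is $-2C_\xi\{Y\}_{21}$, which is proportional to the one-loop running of $\tan\beta$ \cite{SSV1}. This proportionality fails at three loops. In particular, the term $-\f94C_\xi\{\Lambda\}_{21}$ survives when all Yukawa couplings vanish.

\section{Conclusions}

We have reduced the VEV counterterm of the $R_{\xi,u}$ gauges, at any order, to the one-loop formula \eqref{master}, and we have evaluated it at three loops for a general renormalizable theory. The result \eqref{g3}--\eqref{Xi}, with the higher poles \eqref{b3}, goes two orders beyond \cite{L} and one order beyond \cite{SSV2}.

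By \eqref{rge}, the three-loop running of a VEV in a 't~Hooft gauge now requires only the ordinary anomalous dimension of the scalar field in the symmetric phase, which we have not recomputed. Our formulae refer to dimensional regularization. Their use in supersymmetric models defined by dimensional reduction would need an additional change of scheme.

\appendix

\section{One-Loop Vertices}

Let $r$ be the loop momentum, $k_1=p-r$, $k_2=l-r$ and $m=k_1+k_2$. The denominators are $D_1=r^2$, $D_2=k_1^2$, $D_3=k_2^2$. The three-vector vertex is
\[
\Gamma_{\kappa\lambda\mu}=m_\mu\delta_{\kappa\lambda}+(k_1-2k_2)_\kappa\delta_{\lambda\mu}+(k_2-2k_1)_\lambda\delta_{\kappa\mu}.
\]
The vertex functions of Section 4 are
\begin{align}
V_{1\mu}&=\int_r\frac{(2p-r)\D(r)(2l-r)}{D_2D_3}\,m_\mu,\qquad
V_{2\mu}=\int_r\frac{[\D(k_1)(p+r)]_\kappa\Gamma_{\kappa\lambda\mu}[\D(k_2)(l+r)]_\lambda}{D_1},\nonumber\\
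V_3&=\int_r\frac{\D(k_1)(p+r)+\D(k_2)(l+r)}{D_1},\qquad
V_4=-2\int_r\frac{k_1(r\cdot k_2)+k_2(r\cdot k_1)-r(k_1\cdot k_2)}{D_1D_2D_3},\nonumber\\
V_{\omega\mu}&=\int_r\frac{k_1\D(r)l}{D_2D_3}\,k_{2\mu}+\int_r\frac{[\D(k_1)r]_\kappa\Gamma_{\kappa\lambda\mu}[\D(k_2)l]_\lambda}{D_1}.
\end{align}
The group factor of the fermion triangle reduces to $YT_\alpha$ by the gauge invariance and symmetry of $\Y^a$.

Define $z=1+x-y$, $\rho=1-x$, $E=E_x+E_0$, $\tilde E=E_x-E_0$, and
\begin{equation}
\Delta=\int_r\frac1{D_1D_2D_3},\qquad W=\int_r\frac{m}{D_1D_2D_3}.
\end{equation}
Expressing the scalar products through the $D_i$ gives $k\cdot W=\tilde E$ and
\begin{equation}\label{proj}
s\cdot s_T=2+2x-y-\frac{\rho^2}y,\qquad s\cdot W_T=z\Delta-2E_y+E-\frac{\rho\tilde E}{y}.
\end{equation}
The longitudinal parts of the vector propagators are simplified by the identity
\[
k_{1\kappa}\Gamma_{\kappa\lambda\mu}=(k^2\delta_{\lambda\mu}-k_\lambda k_\mu)-(k_2^2\delta_{\lambda\mu}-k_{2\lambda}k_{2\mu})
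\]
and its counterpart for $k_2$. They leave triangles with additional denominators, which we mark by subscripts: $\Delta_i$ and $W_i$ contain an extra $1/D_i$, and $W_{23}$ an extra $1/(D_2D_3)$. Integration by parts with the vectors $r$, $k_1$, $k_2$ gives
\begin{align}
x\Delta_1&=\ep z\Delta-c(E-E_y),&2xW_{1T}&=-czW_T-(y\Delta+cE)s_T,\nonumber\\
y\Delta_2&=\ep(y+\rho)\Delta-c(E_y-\tilde E),&2yW_{2T}&=-c(y+\rho)W_T+(y\Delta+c\tilde E)s_T,\nonumber\\
xy\Delta_3&=\ep(y-\rho)\Delta-c(E_y+\tilde E),&2xyW_{3T}&=-c(y-\rho)W_T+(y\Delta-c\tilde E)s_T,
\end{align}
and
\begin{equation}
xyW_{23T}=\ep\left\{czW_T+[cE_y+(y+\ep z)\Delta]s_T\right\}.
\end{equation}

Each ghost vertex is half the scalar vertex plus a longitudinal term. This suggests writing
\begin{equation}\label{V5}
8V_\omega=V_1+2V_2+V_5 .
\end{equation}
With $\nu=\f34-\f12a\ep$, the transverse parts are, exactly in $\ep$,
\begin{align}
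V_{1T}={}&\left(z-y+\f12acz\right)W_T+\f12(\xi E+ay\Delta)s_T,\nonumber\\
V_{2T}={}&\left[\f32z-\f14ac(z+2y)+\f12a^2\ep cz\right]W_T+\left[(y-z)\Delta+2E_y-\f14E\right]s_T\nonumber\\
&+a\left[(\f14-2\ep)y\Delta-\f12\ep z\Delta-(\f34-\ep)E+\ep E_y\right]s_T+\f12a^2\ep\left[(y+\ep z)\Delta-2\ep E_y\right]s_T,\nonumber\\
V_{3T}={}&\nu Es_T,\qquad V_{4T}=-\f12\left[zW_T+(y\Delta-E)s_T\right],\nonumber\\
V_{5T}={}&\xi\eta\,(\rho W_T-\tilde Es_T)-\xi^2yW_T .\label{VT}
\end{align}
For the longitudinal parts we introduce
\begin{equation}
\kappa_1=E_0-xE_x,\quad\kappa_2=\rho E-y\tilde E,\quad\kappa_3=\rho(E-y\Delta),\quad\kappa_4=\rho(2E_y-z\Delta).
\end{equation}
Then
\begin{align}
k\cdot V_1&=-\eta\kappa_1+2\nu\kappa_2,\qquad k\cdot V_3=\nu\kappa_2,\qquad k\cdot V_4=\kappa_1,\nonumber\\
k\cdot V_2&=-\f32\eta\kappa_1+\nu\kappa_2+\f12\kappa_3+(1-\f12a\ep)\kappa_4,\nonumber\\
k\cdot V_5&=y\left[(1-a\ep)(2E_y-z\Delta)-E+y\Delta+2\xi(x\Delta-E_0-E_y)\right].\label{VL}
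\end{align}

\section{Two-Loop Integrals}

\subsection{Vertex and self-energy insertions}

Define the transverse and longitudinal moments
\begin{equation}
M_n[V]=\int_l\frac{s\cdot V_T}{x^ny},\qquad\ell_n[\kappa]=\int_l\frac{\rho\,\kappa}{x^ny^2},\qquad L_n[\kappa]=\int_l\frac{\kappa}{x^ny}.
\end{equation}
With $\kappa=k\cdot V$, the integrals \eqref{Idef} and \eqref{Ndef} become
\begin{align}
I_\phi&=M_1+\xi\ell_1,&I_\omega&=\f12\left[M_1+\xi(\ell_1+L_1)\right],\nonumber\\
N_\omega&=M_2+\xi\ell_2,&N_\phi&=\f12\left[M_2+\xi(\ell_2-L_2)\right].\label{split}
\end{align}
By \eqref{proj}, every moment is a combination of integrals of $E_0$, $E_x$, $E_y$ or $\Delta$ with a weight $x^{-n}y^{-n'}$. The first three give $G(n,n')/\ep$, $G(n+\ep,n')/\ep$ and $G(n,n'+\ep)/\ep$. The last gives a symmetric function $P(n,n')$, which follows from the triangle rule \cite{CT}:
\begin{multline}
\ep(2-2\ep-n-n')P(n,n')=n\left[G(n+1,n')-G(n+1,n'+\ep)\right]\\
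+n'\left[G(n,n'+1)-G(n+\ep,n'+1)\right].
\end{multline}
It vanishes for $n,n'\le0$. The other values we need are, through order $\ep^0$,
\begin{gather}
P(1,1)=\z,\quad P(0,1)=(\f12,\f12,\f32),\quad P(0,2)=P(1,2)=(\f12,-\f52,\f92),\quad P(2,2)=(1,-5,7),\nonumber\\
P(-1,1)=(\f14,\f38,\f{17}{16}),\qquad P(-1,2)=(1,-2,4),\qquad P(-2,2)=(\f32,-1,\f{21}4).
\end{gather}
No higher terms are needed, because the coefficients in \eqref{VT} and \eqref{VL} are polynomials in $\ep$.

The transverse moments are
\[
\begin{array}{c|cc||c|cc}
V&M_1&M_2&V&M_1&M_2\\\hline
E_0s&(3,-2,0)&(0,6,-4)&z\Delta s&\f32+3\z&2+2\z\\
E_xs&(\f32,-\f14,\f{17}8)&(0,6,-4)&yW&(\f34,-\f18,-\f7{16})&6\\
E_ys&(\f32,-\f14,\f{41}8)&(0,6,-4)&zW&\z-\f12&2\z-10\\
y\Delta s&(\f32,\f54,\f{31}8-\z)&2+2\z&\rho W&(-\f34,\f18,\z-\f{49}{16})&0
\end{array}
\]
and the longitudinal ones are
\[
\begin{array}{c|cccc}
\kappa&\ell_1&L_1&\ell_2&L_2\\\hline
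\rho E_x&(-\f12,\f34,-\f38)&(\f12,\f34,\f{17}8)&(0,-2,4)&(-1,1,-3)\\
\kappa_1&(-1,\f54,-\f78)&(1,\f14,\f58)&(-\f12,-\f32,\f72)&(-\f32,\f32,-\f32)\\
\kappa_2&(-1,2,-\f52)&(\f32,\f34,\f{17}8)&(-1,-3,11)&(-3,3,-3)\\
\kappa_3&(-\f34,\f{27}8,\f{25}{16}-\z)&(1,\f14,\f58)&(-1,-2,2+2\z)&(-3,6,-6)\\
\kappa_4&(-\f94,\f{11}8,\z-\f{99}{16})&(\f74,\f{15}8,\f{89}{16}-\z)&(-1,-3,19-2\z)&(-3,3,-3)
\end{array}
\]
For $\kappa=k\cdot V_5$ only three moments are needed:
\begin{equation}
\ell_1=(\f34,-\f18,\f{49}{16}-\z)+\xi(-\f52,1,-\f14),\quad L_1=\xi(0,\f14,\f58),\quad\ell_2=\xi(6,-11,3+2\z).
\end{equation}
Combining these moments according to \eqref{VT}, \eqref{VL} and \eqref{split} gives all rows of Table~\ref{tab} except $Q_1$ and $Q_2$.

\subsection{Seagull graphs}

Let
\begin{equation}
B=G(1+\ep,1)/\ep=(\f12,\f12,\f32),\qquad S=G(\ep,1)/\ep=(0,-\f14,-\f58).
\end{equation}
Here $S$ is the sunset integral. The self-energy graph with two seagulls contains the subintegral
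\[
\int_r\tr\D(k_1)\D(k_2)=\left(e+\xi^2-\f12\ep ea^2\right)E_y .
\]
The graph with one seagull between two cubic vertices factorizes. The two graphs with a seagull at an external leg are equal, and each contains the part $2\nu E_xl$ of $V_3$. Hence
\begin{equation}
Q_1=\left(e+\xi^2-\f12\ep ea^2\right)S-\frac{4\nu^2}{\ep^2}-2\nu\left\{M_1[E_xs]+\xi(\ell_1-L_1)[\rho E_x]\right\}.
\end{equation}
In $Q_2$ we first integrate over $l$, using $\int_l\D(l-r)\,l/x^2=\f12\eta\,r\,(r^2)^{-1-\ep}$. This gives
\begin{equation}
Q_2=\int_r\int_l\frac{r\,\D(k_1)\D(k_2)\,l}{r^2x^2}=\frac{\ep\eta}8\left\{M_2[E_xs]+\xi(\ell_2-2L_2)[\rho E_x]\right\}.
\end{equation}

\subsection{Fermion loop and quartic coupling}

The Yukawa term in \eqref{one} is $-2Y\int_r r\cdot k_1/(D_1D_2)$. The one-loop self-energy multiplies a fermion propagator of momentum $r$ by
\[
1-\frac{(r^2)^{-\ep}}{(4\pi)^2\ep}\left[\f12\Y^{c\dagger}\Y^c-(1-\ep)\xi\,t_\alpha t_\alpha\right].
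\]
Insertions on the two lines therefore give $(B-S)\left[H+2(1-\ep)\xi Y_F\right]$.

The graphs with an exchange across the loop contain the trace
\[
(r\cdot k_1)(k\cdot l)-(r\cdot k)(k_1\cdot l)+(r\cdot l)(k_1\cdot k)=\f12(yD_1+xD_2-D_3).
\]
Scalar exchange gives $(\ep^{-2}-2S)\bar H$. Vector exchange has the group factor $Y_F-\f12CY$. At $\xi=1$ its integral is
\begin{equation}
X=2\int_r\int_l\frac{(1-D_1-D_2)(1-x-y)-\ep(yD_1+xD_2-D_3)}{xyD_1D_2D_3}=2\left[\z-4B+2(1-\ep)S+\frac1\ep\right].
\end{equation}
The full coefficient of $Y_F$ is the two-loop correlator of a gauge-invariant fermion bilinear, so it does not depend on $\xi$. For general $\xi$ the exchange integral is therefore $X+2a(1-\ep)(B-S)$. Adding the quartic sunset $\Lambda S$, we obtain
\begin{equation}\label{Sprime}
\Sigma'=\left(Y_F-\f12CY\right)(-3,-\f52,2\z-\f{43}4)+\xi CY(\f12,\f14,\f{11}8)+H(\f12,\f34,\f{17}8)+\bar H(1,\f12,\f54)+\Lambda S .
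\end{equation}

\end{document}
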